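# Comparing Type Systems for Deadlock Freedom via the Shape of Restrictions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linear logic and Kobayashi's usage types offer two ways of excluding deadlocks from session-typed processes. Dardha and Pérez compared the resulting classes, $\mathcal L$ and $\mathcal K$, and stated that $\mathcal L=\mu\mathcal K\subsetneq\mathcal K$, where $\mu\mathcal K$ is obtained by restricting the usage rules. We give a short proof. For a session-typed process, membership in $\mathcal L$ and membership in $\mu\mathcal K$ both amount to one condition that mentions no types: each restriction sits on a parallel composition that keeps its two endpoints apart.

The statement needs a correction. The usage rules are indexed by a relation $\prec$ on names. The theorem holds if $\prec$ may be any relation, which justifies a step that the original proof takes tacitly. If $\prec$ must be a partial order, as the original text says, then $\mu\mathcal K\subseteq\mathcal L$ and $\mathcal K\not\subseteq\mathcal L$ still hold, but $\mathcal L\subseteq\mu\mathcal K$ and $\mathcal L\subseteq\mathcal K$ are false. We give counterexamples.

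## 1 Introduction

This paper concerns the relation between two typing disciplines for the session $\pi$-calculus. Session types [Vas12] make each channel follow a protocol, but they allow different sessions to wait on each other. Type systems based on linear logic [CP10, Wad12] prevent this by letting parallel components share at most one session. Kobayashi's system [Kob06] instead attaches numerical levels to actions, and it applies to sessions through a continuation-passing encoding [DGS12].

Dardha and Pérez [DP22] call the two induced classes of processes $\mathcal L$ and $\mathcal K$. They define a third class, $\mu\mathcal K$, by fusing restriction with parallel composition in Kobayashi's rules. Their main result (Theorem 4.1 and Corollary 4.1 in the arXiv version, whose numbering we cite) is
$$\mathcal L=\mu\mathcal K\subsetneq\mathcal K .$$
Their proof has a seven-case induction for each half of the equality and a third induction for $\mu\mathcal K\subseteq\mathcal K$. It is supported by lemmas on duality, reliability and substitution.

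### Contributions

- **A simpler proof.** We never convert one target typing into the other. We show that both classes consist of the session-typed processes that are *split*, a syntactic property. Necessity follows by examining a single restriction. Sufficiency is one induction, which builds both typings together. The argument covers open and closed processes, delegation and choice, and it uses no earlier result.

- **The exact scope of the theorem.** The definitions of $\mathcal K$ and $\mu\mathcal K$ leave the index $\prec$ unquantified, although the surrounding text calls it a partial order. The original proof treats the operator that raises levels as plain extension of a context. This is valid when $\prec$ relates all names, so we let $\prec$ range over all relations and prove the whole statement. We do not prove it for partial orders, because it is then false (§5).

### Paper Organization

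§2 and §3 fix the calculi and type systems, including some minor completions of the printed rules. §4 contains the proof, and §5 discusses the role of $\prec$. §6 covers related work and §7 concludes.

## 2 Session π-calculus

### 2.1 Process Model

Processes are given by
$$P ::= \mathbf 0 \;\big|\; \overline x\langle v\rangle.P \;\big|\; x(y).P \;\big|\; x\triangleleft l_j.P \;\big|\; x\triangleright\{l_i:P_i\}_{i\in I} \;\big|\; (P_1\mid P_2) \;\big|\; (\nu xy)P .$$
Index sets are finite and nonempty. Input binds $y$, and restriction binds the two endpoints $x,y$. Bound names are always chosen fresh, and $\mathsf{fn}(P)$ is the set of free names. Reduction plays no part in the proofs.

**Definition 2.1 (Slices).** A *slice* of a process is obtained by keeping exactly one branch of each choice. Two distinct names *meet* in $P$ if both occur free in one slice of $P$.

Every occurrence of a name lies in some slice. Hence a free name of $P_1$ meets, in $P_1\mid P_2$, every other free name of $P_2$. Likewise, a free name written in the leading prefix of $P$ meets every other free name of $P$.

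### 2.2 Type System

Session types are
$$T,S ::= \mathsf{end} \;\big|\; {?T}.S \;\big|\; {!T}.S \;\big|\; \&\{l_i:S_i\}_{i\in I} \;\big|\; \oplus\{l_i:S_i\}_{i\in I}.$$
The dual $\overline T$ exchanges $?$ with $!$ and $\&$ with $\oplus$ along the continuations, leaving payloads unchanged. In all contexts, a comma denotes a union with disjoint domains. The rules are:

$$\frac{\text{all types in }\Gamma\text{ are }\mathsf{end}}{\Gamma\vdash_{\mathsf{ST}}\mathbf 0}\qquad
\frac{\Gamma_1\vdash_{\mathsf{ST}}P_1\quad\Gamma_2\vdash_{\mathsf{ST}}P_2}{\Gamma_1,\Gamma_2\vdash_{\mathsf{ST}}P_1\mid P_2}\qquad
\frac{\Gamma,x:T,y:\overline T\vdash_{\mathsf{ST}}P}{\Gamma\vdash_{\mathsf{ST}}(\nu xy)P}$$

$$\frac{\Gamma,x:S,y:T\vdash_{\mathsf{ST}}P}{\Gamma,x:{?T}.S\vdash_{\mathsf{ST}}x(y).P}\qquad
\frac{\Gamma,x:S\vdash_{\mathsf{ST}}P}{\Gamma,x:{!T}.S,v:T\vdash_{\mathsf{ST}}\overline x\langle v\rangle.P}$$

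$$\frac{\Gamma,x:S_i\vdash_{\mathsf{ST}}P_i\quad(\forall i\in I)}{\Gamma,x:\&\{l_i:S_i\}\vdash_{\mathsf{ST}}x\triangleright\{l_i:P_i\}}\qquad
\frac{\Gamma,x:S_j\vdash_{\mathsf{ST}}P\quad j\in I}{\Gamma,x:\oplus\{l_i:S_i\}\vdash_{\mathsf{ST}}x\triangleleft l_j.P}$$

**Lemma 2.1.** If $\Gamma\vdash_{\mathsf{ST}}P$, then $\mathsf{fn}(P)\subseteq\mathsf{dom}(\Gamma)$, and each name whose type in $\Gamma$ is not $\mathsf{end}$ occurs free in every slice of $P$.

*Proof.* By rule induction. Each rule declares the free names that it writes. The axiom has no name of a type other than $\mathsf{end}$. Every other rule either writes such a name in its prefix or passes it to a premise, and branching passes it to all premises. ∎

## 3 Two Target Type Systems

A *renaming* $f$ maps each name $x$ to a name $f_x$. It fixes input-bound names and causes no capture. We write $f[x\mapsto c]$ for an update.

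### 3.1 Linear Logic

This calculus has single restrictions $(\nu w)Q$ and forwarders $[x\leftrightarrow y]$. Its types are built from a self-dual unit $\bullet$ by the De Morgan dual pairs $\otimes,⅋$ and $\oplus,\&$. The rules are:

$$\frac{}{\mathbf 0\vdash_{\mathsf{LL}}\cdot}\,(\mathbf 1)\qquad
\frac{Q\vdash_{\mathsf{LL}}\Delta}{Q\vdash_{\mathsf{LL}}\Delta,x:\bullet}\,(\bot)\qquad
\frac{}{[x\leftrightarrow y]\vdash_{\mathsf{LL}}x:A,y:\overline A}\,(\mathsf{id})$$

$$\frac{Q\vdash_{\mathsf{LL}}\Delta,y:A,x:B}{x(y).Q\vdash_{\mathsf{LL}}\Delta,x:A\mathbin{⅋}B}\,(⅋)\qquad
\frac{Q_1\vdash_{\mathsf{LL}}\Delta_1,z:A\quad Q_2\vdash_{\mathsf{LL}}\Delta_2,x:B}{(\nu z)\overline x\langle z\rangle.(Q_1\mid Q_2)\vdash_{\mathsf{LL}}\Delta_1,\Delta_2,x:A\otimes B}\,(\otimes)$$

$$\frac{Q_i\vdash_{\mathsf{LL}}\Delta,x:A_i\quad(\forall i\in I)}{x\triangleright\{l_i:Q_i\}\vdash_{\mathsf{LL}}\Delta,x:\&\{l_i:A_i\}}\,(\&)\qquad
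\frac{Q\vdash_{\mathsf{LL}}\Delta,x:A_j\quad j\in I}{x\triangleleft l_j.Q\vdash_{\mathsf{LL}}\Delta,x:\oplus\{l_i:A_i\}}\,(\oplus)$$

$$\frac{Q_1\vdash_{\mathsf{LL}}\Delta_1,w:A\quad Q_2\vdash_{\mathsf{LL}}\Delta_2,w:\overline A}{(\nu w)(Q_1\mid Q_2)\vdash_{\mathsf{LL}}\Delta_1,\Delta_2}\,(\mathsf{cut})\qquad
\frac{Q_1\vdash_{\mathsf{LL}}\Delta_1\quad Q_2\vdash_{\mathsf{LL}}\Delta_2}{Q_1\mid Q_2\vdash_{\mathsf{LL}}\Delta_1,\Delta_2}\,(\mathsf{mix})$$

The encoding of processes applies $f$ to free names and changes two constructs:
$$[\![\overline x\langle v\rangle.P]\!]^f_\ell=(\nu z)\overline{f_x}\langle z\rangle.([z\leftrightarrow f_v]\mid[\![P]\!]^f_\ell),\qquad
[\![(\nu xy)P]\!]^f_\ell=(\nu w)[\![P]\!]^{f[x,y\mapsto w]}_\ell .$$
We omit $f$ when it is the identity. The encoding of types is homomorphic on $\oplus$ and $\&$, and
$$[\![\mathsf{end}]\!]_\ell=\bullet,\qquad[\![?T.S]\!]_\ell=[\![T]\!]_\ell\mathbin{⅋}[\![S]\!]_\ell,\qquad[\![!T.S]\!]_\ell=[\![\overline T]\!]_\ell\otimes[\![S]\!]_\ell .$$

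### 3.2 Usages

This calculus has single restrictions and communicates one or two values at a time. Values are $v::=x\;\big|\;l\_v$, and a $\mathsf{case}$ construct replaces labelled choice. Usages and types are
$$U::=0\;\big|\;\alpha^o_\kappa.U\;\big|\;(U_1\mid U_2),\qquad\tau::=\mathsf{chan}(\tilde\tau;U)\;\big|\;\langle l_i:\tau_i\rangle_{i\in I}.$$
Here $\alpha\in\{?,!\}$ is an action with co-action $\overline\alpha$, *obligation* $o$ and *capability* $\kappa$. We omit a trailing $0$. A usage is *sequential* if it contains no parallel composition. A type is *inert* if it is a channel type with usage $0$; we call $\bullet$ inert as well.

We use the following operations.

- $\mathsf{ob}_\alpha(U)$ and $\mathsf{cap}_\alpha(U)$ are the least obligation and the least capability of an unguarded $\alpha$ in $U$, or $\infty$ if there is none.
- A usage reduces by consuming an unguarded input and an unguarded output. It is *reliable*, written $\mathsf{rel}(U)$, if $U$ and all its reducts satisfy $\mathsf{ob}_{\overline\alpha}\le\mathsf{cap}_\alpha$ for both $\alpha$.
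- The *lift* ${\uparrow^t}U$ replaces each unguarded obligation $o$ by $\max(o,t)$.
- $\Theta_1\mid\Theta_2$ is the union of two contexts. A shared channel must have the same payload in both, and its usages are put in parallel. A shared variant must have the same type in both.
- $x:\mathsf{chan}(\tilde\tau;\alpha^0_\kappa)\mathbin{;_\prec}\Theta$ gives $x$ the type $\mathsf{chan}(\tilde\tau;\alpha^0_\kappa.U)$, where $\Theta(x)=\mathsf{chan}(\tilde\tau;U)$, or $U=0$ if $x$ is absent. It lifts every other channel $y$ by $\uparrow^\kappa$ if $x\prec y$, and by $\uparrow^{\kappa+1}$ otherwise.
- $\prec^x_Q$ is $\prec$ extended with the pairs $(x,y)$ for $y\in\mathsf{fn}(Q)\setminus\{x\}$.

Values are typed by the axiom $x:\tau\vdash x:\tau$ and two rules. If $v$ has type $\tau_j$, then $l_j\_v$ has type $\langle l_i:\tau_i\rangle$. A pair is typed by composing the contexts of its components with $\mid$.

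The system $\vdash_\prec$ has six rules for processes:

$$\frac{\text{all types in }\Theta\text{ are inert}}{\Theta\vdash_\prec\mathbf 0}\,(\mathsf{Nil})\qquad
\frac{\Theta,\tilde y:\tilde\tau\vdash_\prec Q}{x:\mathsf{chan}(\tilde\tau;?^0_\kappa)\mathbin{;_\prec}\Theta\vdash_\prec x(\tilde y).Q}\,(\mathsf{In})$$

$$\frac{\Theta_1\vdash v:\langle l_i:\tau_i\rangle\quad\Theta_2,x_i:\tau_i\vdash_\prec Q_i\ \ (\forall i\in I)}{\Theta_1\mid\Theta_2\vdash_\prec\mathsf{case}\ v\ \mathsf{of}\ \{l_i\_x_i\triangleright Q_i\}}\,(\mathsf{Case})\qquad
\frac{\Theta_1\vdash_\prec Q_1\quad\Theta_2\vdash_\prec Q_2}{\Theta_1\mid\Theta_2\vdash_\prec Q_1\mid Q_2}\,(\mathsf{Par})$$

$$\frac{\Theta,w:\mathsf{chan}(\tilde\tau;U)\vdash_{\prec^w_Q}Q\quad\mathsf{rel}(U)}{\Theta\vdash_\prec(\nu w)Q}\,(\mathsf{Res})\qquad
\frac{\Theta_1\vdash\tilde v:\tilde\tau\quad\Theta_2\vdash_\prec Q}{x:\mathsf{chan}(\tilde\tau;!^0_\kappa)\mathbin{;_\prec}(\Theta_1\mid\Theta_2)\vdash_\prec\overline x\langle\tilde v\rangle.Q}\,(\mathsf{Out})$$

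The system $\vdash^\mu_\prec$ admits only sequential usages in types. It keeps (Nil), (In) and (Case). It restricts (Par) to disjoint contexts, calling it (IndPar), and replaces (Res) and (Out) by:

$$\frac{\Theta_i,w:\mathsf{chan}(\tilde\tau;U_i)\vdash^\mu_{\prec^w_{Q_i}}Q_i\ \ (i=1,2)\qquad\mathsf{rel}(U_1\mid U_2)}{\Theta_1,\Theta_2\vdash^\mu_\prec(\nu w)(Q_1\mid Q_2)}\,(\mathsf{Par{+}Res})$$

$$\frac{\Theta_1,c:\mathsf{chan}(\tilde\sigma;U_1)\vdash\tilde v:\tilde\tau\qquad\Theta_2,c:\mathsf{chan}(\tilde\sigma;U_2)\vdash^\mu_{\prec^c_Q}Q\qquad\mathsf{rel}(U_1\mid U_2)}{x:\mathsf{chan}(\tilde\tau;!^0_\kappa)\mathbin{;_\prec}(\Theta_1\mid\Theta_2)\vdash^\mu_\prec(\nu c)\overline x\langle\tilde v\rangle.Q}\,(\mathsf{BOut})$$

The encoding of processes is homomorphic on $\mathbf 0$ and parallel composition. With $f'=f[x\mapsto c]$, its other clauses are
$$\begin{aligned}
[\![(\nu xy)P]\!]^f_u&=(\nu w)[\![P]\!]_u^{f[x,y\mapsto w]},\\
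[\![x(y).P]\!]^f_u&=f_x(y,c).[\![P]\!]^{f'}_u,\\
[\![\overline x\langle v\rangle.P]\!]^f_u&=(\nu c)\overline{f_x}\langle f_v,c\rangle.[\![P]\!]^{f'}_u,\\
[\![x\triangleleft l_j.P]\!]^f_u&=(\nu c)\overline{f_x}\langle l_j\_c\rangle.[\![P]\!]^{f'}_u,\\
[\![x\triangleright\{l_i:P_i\}]\!]^f_u&=f_x(y).\mathsf{case}\ y\ \mathsf{of}\ \{l_i\_c\triangleright[\![P_i]\!]^{f'}_u\}.
\end{aligned}$$
Types are encoded by $[\![\mathsf{end}]\!]_u=\mathsf{chan}(-;0)$ and
$$\begin{aligned}
[\![?T.S]\!]_u&=\mathsf{chan}([\![T]\!]_u,[\![S]\!]_u;\,?^0_0),&[\![\&\{l_i:S_i\}]\!]_u&=\mathsf{chan}(\langle l_i:[\![S_i]\!]_u\rangle;\,?^0_0),\\
[\![!T.S]\!]_u&=\mathsf{chan}([\![T]\!]_u,[\![\overline S]\!]_u;\,!^0_0),&[\![\oplus\{l_i:S_i\}]\!]_u&=\mathsf{chan}(\langle l_i:[\![\overline{S_i}]\!]_u\rangle;\,!^0_0).
\end{aligned}$$
Both type encodings extend pointwise to contexts.

**Remark 3.1 (Conventions).** These are the definitions of [DP22], completed as follows.

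1. (Nil) accepts inert entries, lifts are evaluated, and (BOut) lets the bound name stand where the encoding puts it. The proofs in [DP22] need all three. Without the first, even $x(y).\mathbf 0$ has no typable encoding.
2. Capabilities in usages are finite. Otherwise the stuck process $(\nu xy)(x(u).\overline y\langle u\rangle.\mathbf 0\mid\mathbf 0)$ would be accepted by $\vdash^\mu_\prec$, using the reliable usage $?^0_\infty.!^0_\infty\mid 0$.
3. The axiom $(\mathbf 1)$ is printed there as $\mathbf 0\vdash_{\mathsf{LL}}x:\bullet$. Both forms give the same class $\mathcal L$ below. Indeed, the context is existentially quantified, so one may add a fresh terminated name for each use of the axiom, applying $(\bot)$ in sibling branches.

## 4 Characterizing and Separating the Classes

### 4.1 Classes of Processes

Given $\Gamma\vdash_{\mathsf{ST}}P$ and a renaming $f$, put
$$\Gamma_f=\{\,f_x:T\ :\ (x:T)\in\Gamma,\ x\in\mathsf{fn}(P)\,\}.$$
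By Lemma 2.1, only entries of type $\mathsf{end}$ are dropped. For injective $f$, this is the renamed core context of [DP22].

**Definition 4.1.** A process $P$ belongs to

- $\mathcal L$ if $\Gamma\vdash_{\mathsf{ST}}P$ and $[\![P]\!]_\ell\vdash_{\mathsf{LL}}[\![\Gamma]\!]_\ell$ for some $\Gamma$;
- $\mathcal K_\prec$ if $\Gamma\vdash_{\mathsf{ST}}P$ and $[\![\Gamma_f]\!]_u\vdash_\prec[\![P]\!]^f_u$ for some $\Gamma$ and some injective $f$;
- $\mu\mathcal K_\prec$ if the same holds with $\vdash^\mu_\prec$.

The classes $\mathcal K$ and $\mu\mathcal K$ are the unions of $\mathcal K_\prec$ and $\mu\mathcal K_\prec$ over all relations $\prec$.

**Definition 4.2 (Split Processes).** A process is *split* if each of its subterms $(\nu xy)R$ has $R=P_1\mid P_2$, where $x$ and $y$ meet neither in $P_1$ nor in $P_2$. The class $\mathcal S$ consists of the split processes that are typable in $\vdash_{\mathsf{ST}}$.

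Usually this just puts $x$ on one side and $y$ on the other. Slices are needed because two terminated endpoints may occur in different branches of the same component, as in
$$(\nu xy)(a\triangleright\{l_1:\overline b\langle x\rangle.\mathbf 0,\ l_2:\overline b\langle y\rangle.\mathbf 0\}\mid\mathbf 0).$$

### 4.2 Main Results

We first record three properties shared by $\vdash_{\mathsf{LL}}$ and $\vdash^\mu_\prec$. Slices of target processes are defined as before, counting $\mathsf{case}$ as a choice.

**Lemma 4.1 (Inert Names).** Let $Q$ be typed in either system, with $w$ in the context.

1. If $w\notin\mathsf{fn}(Q)$, then the type of $w$ is inert.
2. If the type of $w$ is inert, then $w$ occurs at most once in each slice of $Q$.

Moreover, a fresh name of inert type can be added to the context of any derivable process judgment.

*Proof.* By rule induction, noting that free names are always declared and that ${\uparrow^t}U=0$ exactly when $U=0$.

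For (1), a name enters a context either through a rule that writes it in the process or through $(\bot)$ or (Nil). In the latter cases it is inert.

For (2), the subject of a prefix is never inert, and $(\mathsf{id})$ and the value axiom write each name once. Apart from the branches of a choice, no two premises both declare $w$. In $\vdash^\mu_\prec$, this is because a shared channel would receive a non-sequential usage.

For the last claim, use $(\bot)$ in $\vdash_{\mathsf{LL}}$. In $\vdash^\mu_\prec$, carry the new entry up to (Nil), through one side of each composition and all branches of each $\mathsf{case}$. ∎

The next lemma assumes nothing about the types used in the target derivation.

**Lemma 4.2 (Necessity).** Let $\Gamma\vdash_{\mathsf{ST}}P$. If $[\![P]\!]^f_\ell$ is typable in $\vdash_{\mathsf{LL}}$, or $[\![P]\!]^f_u$ is typable in $\vdash^\mu_\prec$ for some $\prec$, then $P$ is split.

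*Proof.* Take a subterm $(\nu xy)R$ of $P$, encoded as $(\nu w)Q$. No encoded process begins with an output prefix, so this restriction is not introduced by $(\otimes)$ or (BOut). It is therefore introduced by $(\mathsf{cut})$ or (Par+Res). Hence $Q=Q_1\mid Q_2$ and $R=P_1\mid P_2$, and $w$ is declared in the premise for each $Q_i$.

Suppose that $x$ and $y$ meet in $P_1$; the case of $P_2$ is symmetric. Session typing gives $P_1$ and $P_2$ disjoint contexts, so neither name is free in $P_2$. Thus $w\notin\mathsf{fn}(Q_2)$, and $w$ is inert in $Q_2$ by Lemma 4.1(1).

Then $w$ is also inert in $Q_1$. For $(\mathsf{cut})$, this holds because $\overline\bullet=\bullet$. For (Par+Res), it holds because $\alpha^o_\kappa.U\mid 0$ is unreliable: it has $\mathsf{ob}_{\overline\alpha}=\infty>\kappa$.

Now take a slice of $P_1$ containing both $x$ and $y$. Both encodings turn an outermost occurrence of either name into $w$. So $w$ occurs twice in a slice of $Q_1$, contradicting Lemma 4.1(2). ∎

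For the converse we need two observations. The first concerns duality.

**(D)** We have $[\![\overline T]\!]_\ell=\overline{[\![T]\!]_\ell}$, by induction on $T$. By inspection, $[\![T]\!]_u$ and $[\![\overline T]\!]_u$ have the same payload. Their usages compose, up to order, to $0\mid0$ or $?^0_0\mid{!^0_0}$, both of which are reliable.

The second concerns the relation $\top$ that holds between all names. The rules cannot enlarge it, and $\uparrow^0$ is the identity. So, for $x\notin\mathsf{dom}(\Theta)$,
$$x:\mathsf{chan}(\tilde\tau;\alpha^0_0)\mathbin{;_\top}\Theta\ =\ x:\mathsf{chan}(\tilde\tau;\alpha^0_0),\ \Theta.\tag{$\star$}$$

**Lemma 4.3 (Sufficiency).** Let $\Gamma\vdash_{\mathsf{ST}}P$ with $P$ split, and let $f$ give distinct images to names that meet in $P$. Then
$$[\![P]\!]^f_\ell\vdash_{\mathsf{LL}}[\![\Gamma_f]\!]_\ell\qquad\text{and}\qquad[\![\Gamma_f]\!]_u\vdash^\mu_\top[\![P]\!]^f_u,$$
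and the second derivation uses only the level $0$.

*Proof.* By Lemma 2.1, a name whose type is not $\mathsf{end}$ meets every other free name. So $f$ identifies only names of type $\mathsf{end}$, and $\Gamma_f$ is a well-formed context.

We argue by induction on the session derivation, for all $f$ at once. The induction hypothesis may omit entries of type $\mathsf{end}$ for unused names. We restore these silently by Lemma 4.1.

*Inaction.* Use $(\mathbf 1)$ and (Nil).

*Composition.* The components have disjoint free names, and each name of one meets each name of the other. Their renamed contexts are therefore disjoint. Use $(\mathsf{mix})$ and (IndPar).

*Restriction.* Here $P=(\nu xy)(P_1\mid P_2)$, with $x:T$ and $y:\overline T$. Since $P$ is split, the induction hypothesis applies to each $P_i$ with $f[x,y\mapsto w]$. As in the previous case, the two contexts are disjoint apart from $w$.

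If $T=\mathsf{end}$, then $w$ is inert on both sides. Otherwise, each endpoint occurs in every slice of the component that declares it. The endpoints meet in neither component, so they are declared on different sides. In both cases $w$ receives the encodings of $T$ and $\overline T$. By (D), the rules $(\mathsf{cut})$ and (Par+Res) apply.

*Prefixes.* Let $x$ be the subject, and let $\Gamma'$ be the part of $\Gamma_f$ coming from names not written in the prefix. The free names in the prefix meet all other free names, so their images are distinct and lie outside $\Gamma'$.

The induction hypothesis types each continuation under the encoding of $\Gamma'$ together with the remaining protocol of $x$. That protocol is carried by $f_x$ in the logical encoding and by the fresh name $c$ in the usage encoding. We take $\kappa=0$, so that $(\star)$ yields the required context in each case.

- *Input, $x:{?T}.S$.* The continuation also declares $y:T$. Use $(⅋)$ and (In).
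- *Output, $x:{!T}.S$ and $v:T$.* By (D), $(\mathsf{id})$ types $[z\leftrightarrow f_v]$ with $z:[\![\overline T]\!]_\ell$ and $f_v:[\![T]\!]_\ell$; then use $(\otimes)$. For (BOut), type the message with $f_v:[\![T]\!]_u$ and $c:[\![\overline S]\!]_u$. The continuation has $c:[\![S]\!]_u$, so (D) gives reliability.
- *Selection of $l_j$, $x:\oplus\{l_i:S_i\}$.* Use $(\oplus)$. For (BOut), type $l_j\_c$ with $c:[\![\overline{S_j}]\!]_u$. The continuation has $c:[\![S_j]\!]_u$, so (D) applies again.
- *Branching, $x:\&\{l_i:S_i\}$.* Use $(\&)$. On the usage side, use (Case) with $y:\langle l_i:[\![S_i]\!]_u\rangle$, followed by (In). ∎

**Theorem 4.1.** $\mathcal L=\mathcal S=\mu\mathcal K$.

*Proof.* Lemma 4.2 gives $\mathcal L\subseteq\mathcal S$ and $\mu\mathcal K_\prec\subseteq\mathcal S$ for every $\prec$. Conversely, let $P\in\mathcal S$. Lemma 4.3 with the identity renaming, followed by $(\bot)$ for the unused names, gives $P\in\mathcal L$. With any injective renaming it gives $P\in\mu\mathcal K_\top$. ∎

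**Corollary 4.1.** $\mathcal L\subsetneq\mathcal K$. Moreover, $\mathcal K_\emptyset\not\subseteq\mathcal L$.

*Proof.* Take the usage derivation of Lemma 4.3. Replace (IndPar) by (Par), (Par+Res) by (Par) and (Res), and (BOut) by (Out) and (Res). The only new effect is a lift of $c$ by $\uparrow^0$, which changes nothing. Hence $\mathcal L\subseteq\mathcal K_\top$.

For strictness we use the example of [DP22]:
$$W=(\nu a_1b_1)(\nu a_2b_2)\big(a_1(x).\overline{a_2}\langle x\rangle.\mathbf 0\mid\overline{b_1}\langle n\rangle.b_2(z).\mathbf 0\big).$$
We have $n:\mathsf{end}\vdash_{\mathsf{ST}}W$. The process is not split, so $W\notin\mathcal L$. Its usage encoding is
$$(\nu p)(\nu q)\big(p(x,c_1).(\nu c_2)\overline q\langle x,c_2\rangle.\mathbf 0\mid(\nu c_3)\overline p\langle f_n,c_3\rangle.q(z,c_4).\mathbf 0\big).$$
Start from the empty relation. Give capability $0$ to the prefixes on $p$ and capability $1$ to those on $q$, and give all other names the type $[\![\mathsf{end}]\!]_u$. Then $p$ has usage $?^0_0\mid{!^0_0}$ and $q$ has usage $!^1_1\mid{?^1_1}$. Both are reliable, so $W\in\mathcal K_\emptyset$. ∎

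## 5 Discussion

**Where $\prec$ matters.** The proof in [DP22] also relies on $(\star)$. In the input case of its Lemma A.2, the goal is written with the context $f_x:\tau\mathbin{;_\prec}\Theta$, whereas the definition of $\mu\mathcal K$ requires $f_x:\tau,\Theta$. The other prefix cases do the same. One could instead keep $\prec$ a partial order and discard lifts by convention, and §4 would prove the same equality and strict inclusion.

Either choice has a price: $\mathcal K$ then contains deadlocked processes. For example,
$$(\nu xy)(\nu wz)\big(\overline x\langle n\rangle.\overline w\langle m\rangle.\mathbf 0\mid z(t).y(s).\mathbf 0\big)$$
is in $\mathcal K_\top$, with usage $!^0_0\mid{?^0_0}$ on both channels.

**Partial orders.** Suppose now that lifts are kept and $\prec$ must be antisymmetric. Lemma 4.2 and the example $W$ still give $\mu\mathcal K\subseteq\mathcal L$ and $\mathcal K\not\subseteq\mathcal L$. The remaining claims fail. Writing $x(\cdot)$ for an input whose bound name is unused, let
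$$B=a\triangleright\{\,l_1:x(\cdot).x(\cdot).z(\cdot).z(\cdot).\mathbf 0,\ \ l_2:z(\cdot).z(\cdot).x(\cdot).x(\cdot).\mathbf 0\,\}.$$

**Proposition 5.1.** $B\in\mathcal L$, but $B\notin\mathcal K_\prec\cup\mu\mathcal K_\prec$ for every antisymmetric $\prec$.

*Proof.* The process is session-typed with $a:\&\{l_1:\mathsf{end},l_2:\mathsf{end}\}$ and $x,z:{?\mathsf{end}}.{?\mathsf{end}}.\mathsf{end}$. It has no restriction, so $B\in\mathcal S=\mathcal L$.

Any encoded context for $B$ gives $f_x$ and $f_z$ the usage $?^0_0$. The usage encoding of $B$ has no restriction, so $\prec$ is constant throughout a derivation. In the first branch, the prefix on $f_x$ lifts the obligation of $f_z$ to at least $1$ unless $f_x\prec f_z$. No rule lowers an obligation, so $f_x\prec f_z$. The second branch likewise forces $f_z\prec f_x$. ∎

One might blame the zero levels in the encoding of types. However, other levels do not restore $\mathcal L\subseteq\mathcal K$. Let us bind all sessions of $B$, so that their levels can be chosen freely:
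$$B^*=(\nu aa')\Big(a'\triangleleft l_1.\mathbf 0\mid(\nu xx')\big(\overline{x'}\langle n_1\rangle.\overline{x'}\langle n_2\rangle.\mathbf 0\mid(\nu zz')(\overline{z'}\langle n_3\rangle.\overline{z'}\langle n_4\rangle.\mathbf 0\mid B)\big)\Big).$$

**Proposition 5.2.** $B^*\in\mathcal L$. Under no context does $[\![B^*]\!]^f_u$ have a derivation in $\vdash_\prec$ whose relations are all antisymmetric.

*Proof.* The process is split, and it is session-typed with each $n_i:\mathsf{end}$. Hence $B^*\in\mathcal L$.

Suppose such a derivation exists. Let $p$ and $q$ encode the sessions $xx'$ and $zz'$. Let $o_p$ and $o_q$ be the values of $\mathsf{ob}_?$ on their usages at their restrictions. The sender on $p$ and the first branch of $B$ are encoded as
$$(\nu c)\overline p\langle f_{n_1},c\rangle.(\nu c')\overline c\langle f_{n_2},c'\rangle.\mathbf 0\qquad\text{and}\qquad p(u,e).e(u',e').q(v,d).d(v',d').\mathbf 0 .$$
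Let $\kappa$ be the capability of the output on $p$, and $\lambda$ that of the input on $e$.

- Reliability of $p$ gives $o_p\le\kappa$.
- The restriction of $c$ records $c\prec p$, so $p\not\prec c$. Rule (Out) therefore lifts the usage of $c$ by $\uparrow^{\kappa+1}$. Since $c$ is sent at the type of $e$, that usage has an unguarded input of capability $\lambda$. Reliability of $c$ gives $\kappa+1\le\lambda$.
- The input on $e$ guards the input on $q$, and the sender on $q$ contributes no unguarded input. Hence $\lambda\le o_q$.

Thus $o_p<o_q$. The second branch and the sender on $q$ give $o_q<o_p$ in the same way, a contradiction. ∎

These inequalities remain valid if one adds a subsumption rule that raises obligations and lowers capabilities. The obstacle is that the levels of $p$ and $q$ are fixed before the branch is chosen, while linear logic lets each branch order its sessions independently.

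## 6 Related Work

The classes, the theorem and the example $W$ are due to Dardha and Pérez [DP22]. Their earlier paper [DP15] compares $\mathcal L$ with a fragment of $\mathcal K$ defined by a bound on shared sessions. Both papers trace the difference to the fusion of composition and hiding, as do Caires, Pfenning and Toninho [CPT16]. Definition 4.2 turns that insight into an exact syntactic test, and the rule correspondence in Lemma 4.3 is the one underlying [DP22]. Our simplification is to route both classes through this test. This removes the need to recover session types from target derivations, and allowing non-injective renamings removes the substitution lemma.

Slices are borrowed from Girard's treatment of the additives [Gir87]. Separating a syntactic check from ordinary typing is close in spirit to the work of Sano, Kavanagh and Pientka [SKP23], who capture linearity in Wadler's calculus by predicates on processes.

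Dardha and Gay [DG18] add priorities to linear logic. Jaramillo and Pérez [JP25] compare a hypersequent calculus with Padovani's priority-based system. These works concern other type systems, about which we make no claim. The inclusion $\mathcal L\subsetneq\mathcal K$ is cited as showing that priorities are strictly more powerful than logical typing, for instance in [HP24]. Proposition 5.2 shows that this needs qualification for the system and encoding considered here. We know of no earlier statement of these counterexamples.

## 7 Concluding Remarks

A session-typed process lies in $\mathcal L$, or equivalently in $\mu\mathcal K$, exactly when it is split. This gives $\mathcal L=\mu\mathcal K\subsetneq\mathcal K$ with $\prec$ unconstrained. When $\prec$ must be a partial order, $\mu\mathcal K$ is strictly contained in $\mathcal L$, and $\mathcal L$ and $\mathcal K$ are incomparable. We have not determined which split processes admit levels in that setting. The translations from $\mathcal K$ into $\mathcal L$ in [DP22] are a separate result, which we have not revisited.
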